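# A complete classification of the graph motif parameters that count

Claude

*Autonomous unpublished manuscript*

## Abstract

A graph motif parameter is a finite linear combination of induced subgraph counts. Bläser, Curticapean, Dörfler and Ikenmeyer determined which of these have a combinatorial interpretation, in the sense of oracle #P, assuming that no pattern has an isolated vertex. We remove this assumption. A motif parameter with values in ℕ has a combinatorial interpretation if and only if, for every $j$, the sum of its terms with at least $j$ vertices is nonnegative on all but finitely many graphs. In that case there is an explicit interpretation whose witnesses are checked with $O(1)$ queries. Otherwise $n^{\Omega(1)}$ queries are necessary. The classification holds on every hereditary class of relational structures and uses no Ramsey theory. We also show that having a combinatorial interpretation is $\Sigma_1$-complete, and remains undecidable for graph motif parameters that are known to be nonnegative.

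## 1. Introduction

### 1.1 The problem

Fix a finite relational signature with arities between $1$ and $r$. Let $\mathcal C$ be a *hereditary* class of finite structures, that is, a class closed under isomorphisms and induced substructures. The main case is the class of all simple graphs, with $r=2$. We write $|G|$ for the number of vertices, $G[T]$ for the substructure induced on $T$, and $[n]=\{0,\dots,n-1\}$. The empty structure is allowed, and "finitely many structures" means up to isomorphism.

Let $d\ge1$. A *motif parameter* of order at most $d$ on $\mathcal C$ (see [4]) is a function

$$
\varphi(G)=\sum_{|H|\le d}\alpha(H)\,\#\mathrm{Ind}(H\to G)=\sum_{T\subseteq V(G)}\alpha(G[T]),
$$

where $\alpha:\mathcal C\to\mathbb Q$ is isomorphism invariant and vanishes on structures with more than $d$ vertices. The $H$ with $\alpha(H)\neq0$ are the *patterns*. Möbius inversion gives $\alpha(H)=\sum_{T\subseteq V(H)}(-1)^{|H|-|T|}\varphi(H[T])$. So the coefficients are unique, and they are integers if $\varphi$ is integer valued.

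A *verifier* receives $n$ in binary and a witness string of length polynomial in $\log n$. It may query whether a tuple belongs to a relation of a structure $G$ on $[n]$. It *counts* $\varphi$ if, for every $n$ and every $G\in\mathcal C$ on $[n]$, it accepts exactly $\varphi(G)$ witnesses.

Following [3], $\varphi$ is *combinatorially interpretable*, or briefly *interpretable*, if it is counted by a verifier running in time polynomial in $\log n$. For graphs this is membership in the type-2 version of #P. For general $\mathcal C$ it is membership in the promise version used in [3].

### 1.2 Previous results

Hertrampf, Vollmer and Wagner [9] classified the relativizing closure properties of #P. Ikenmeyer and Pak [10] developed this into a method for ruling out combinatorial interpretations. To my knowledge, the best previous result on graph motif parameters is the following.

> **Theorem (Bläser, Curticapean, Dörfler, Ikenmeyer [3]).** Let $\varphi$ be a graph motif parameter that is *pure*, meaning that no pattern has an isolated vertex. Then $\varphi$ is interpretable if and only if all its coefficients are nonnegative integers.

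They prove analogues for relational structures with forbidden irreducible substructures, and for certain categories. These rely on a Ramsey property and on a way to pad the input without creating new occurrences of patterns.

Purity excludes even the number of vertices and the number of non-edges. Without it the coefficient criterion is false: as noted in [3], $(|G|-1)^2$ is interpretable and has a negative coefficient.

### 1.3 New results

Define the *layers* and *tails* of $\varphi$ by

$$
\varphi_j(G)=\sum_{T\subseteq V(G),\ |T|=j}\alpha(G[T]),\qquad \varphi_{\ge j}=\varphi_j+\dots+\varphi_d\qquad(0\le j\le d).
$$

Call $F\in\mathcal C$ an *obstruction* if the vector $(\varphi_0(F),\dots,\varphi_d(F))$ is nonzero and its last nonzero entry is negative. Throughout, $a\ge1$ is an integer with $|\alpha(H)|\le a$ for all $H$.

**Theorem 1 (classification).** *Let $\mathcal C$ be any hereditary class, and let $\varphi:\mathcal C\to\mathbb N$ be any motif parameter of order at most $d$. The following are equivalent.*

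*(i) $\varphi$ is interpretable.*

*(ii) Every tail $\varphi_{\ge j}$ is nonnegative on all but finitely many members of $\mathcal C$.*

*(iii) For some $k\ge d$, there is no obstruction with exactly $k$ vertices.*

*(iv) $\varphi$ is counted by a polynomial-time verifier that makes $O(1)$ nonadaptive queries.*

*Suppose that these conditions fail, and let $n\geq 1$. If, on the members of $\mathcal C$ with vertex set $[n]$, the function $\varphi$ is a sum of decision trees of depth at most $q$ with nonnegative real outputs, then*

$$
\max(d,rq)\ \ge\ \big(n/(3a)\big)^{1/d}. \tag{1}
$$

Thus the number of queries needed per witness is either bounded or $n^{\Omega(1)}$.

In Section 5 we derive the theorem of [3] from Theorem 1, together with its analogues for coloured graphs and unordered relational structures. Theorem 1 also applies to classes such as planar, bipartite or $C_4$-free graphs. We do not treat the variants in [3] for categories, or for structures ordered by their vertex labels.

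Conditions (ii) and (iii) cannot be checked by inspecting the signs of the coefficients. Our second result shows that this is unavoidable.

**Theorem 2 (undecidability).** *The set of interpretable graph motif parameters, given by their patterns and coefficients, is $\Sigma_1$-complete under many-one reductions. The reduction produces only parameters that take values in $\mathbb N$ on all graphs. Moreover, no total computable function of $\varphi$ bounds the number of queries needed in (iv).*

Hatami and Norin [8] proved that the *validity* of linear inequalities between graph densities is undecidable. See [11] for recent results of this kind on Turán densities. Theorem 2 concerns a different question, since all the inequalities $\varphi\ge0$ in its reduction are valid.

### 1.4 Method

The lower bound uses symmetrization in the style of Minsky and Papert [13], and the invertibility of inclusion matrices, due to Gottlieb [7].

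The main difficulty is the upper bound. For large $n$, condition (iii) easily expresses $\varphi$ as a sum of nonnegative *rational* local terms. A verifier needs *integer* terms, for every $n$, computable in time polynomial in $\log n$.

We obtain them by mapping the vertices to a vector space over a large fixed prime field and grouping the sets $T$ by their affine span. The contribution of each group is an integer by construction. We prove that it is nonnegative using fractional clique decompositions, built by the edge-gadget method of Barber, Kühn, Lo, Montgomery and Osthus [1].

## 2. Elementary tools

In this section we assume only that $\varphi$ has integer coefficients. Given $k\ge d$ and $n\ge k$, put

$$
\Lambda=a2^k,\qquad u_j(n)=\binom{n-j}{k-j}^{-1}\quad(0\le j\le d).
$$

For $0\le j<d$ we have

$$
\frac{u_{j+1}(n)}{u_j(n)}=\frac{n-j}{k-j}\ge\frac nk. \tag{2}
$$

Double counting gives, for $|G|=n$,

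$$
\varphi_j(G)=\sum_{S\subseteq V(G),\ |S|=k}u_j(n)\,\varphi_j(G[S]). \tag{3}
$$

**Lemma 3.** *Let $k\ge d$.*

*(a) Every obstruction with at least $k$ vertices contains an induced obstruction with exactly $k$ vertices.*

*(b) Suppose that $F\in\mathcal C$ has $k$ vertices and is not an obstruction. If $w_0,\dots,w_d\ge0$ and $w_{j+1}\ge\Lambda w_j$ for all $j<d$, then $\sum_jw_j\varphi_j(F)\ge0$.*

*Proof.* (a) Consider the vectors that are zero or whose last nonzero entry is positive. This set is closed under addition and under multiplying coordinates by positive numbers. By (3), if no $G[S]$ with $|S|=k$ is an obstruction, then neither is $G$.

(b) We may assume that some layer is nonzero on $F$. Let $i$ be the last such index, so that $\varphi_i(F)\ge1$. We have $w_j\le w_i/\Lambda$ for $j<i$, and $\sum_j|\varphi_j(F)|\le a2^k=\Lambda$. Hence the sum is at least $w_i-(w_i/\Lambda)\Lambda=0$. ∎

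**Proof of (ii) ⇔ (iii).** Every obstruction has a negative tail, so (ii) implies (iii).

Conversely, suppose that there is no $k$-vertex obstruction, and let $|G|=n\ge k\Lambda$. Fix $i$, and set $w_j=u_j(n)$ for $j\ge i$ and $w_j=0$ for $j<i$. By (2), (3) and Lemma 3(b),

$$
\varphi_{\ge i}(G)=\sum_{|S|=k}\ \sum_jw_j\varphi_j(G[S])\ge0\qquad\text{whenever }|G|\ge k\Lambda. \tag{4}
$$

Only finitely many structures have fewer than $k\Lambda$ vertices. ∎

Both halves of the main proof use the following special case of Gottlieb's theorem [7].

**Lemma 4.** *For $0\le j\le k$ there are rationals $\gamma_0,\dots,\gamma_j$ with the following property. If $|X|=j+k$ and $T,T'$ are $j$-subsets of $X$, then*

$$
\sum_{T'\subseteq S\subseteq X,\ |S|=k}\gamma_{|S\cap T|}=\begin{cases}1&\text{if }T'=T,\\0&\text{otherwise.}\end{cases}
$$

*Proof.* Put $t=|T\cap T'|$. The number $M_{t,i}$ of sets $S$ in the sum with $|S\cap T|=i$ is $0$ for $i<t$. For $i\ge t$ it is $\binom{j-t}{i-t}\binom{k-j+t}{i}$, because $S$ contains $i-t$ elements of $T\setminus T'$ and omits $i$ elements of $X\setminus(T\cup T')$.

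The matrix $(M_{t,i})_{0\le t,i\le j}$ is triangular with nonzero diagonal. So we can solve the system $\sum_iM_{t,i}\gamma_i=\mathbf 1[t=j]$. ∎

## 3. The lower bound

**Proposition 5.** *Let $\varphi:\mathcal C\to\mathbb N$ be a motif parameter of order at most $d$. Suppose that, on the members of $\mathcal C$ with vertex set $[n]$, it is a sum of decision trees of depth at most $q$ with nonnegative real outputs. Put $k=\max(d,rq)$ and assume $k\le n$.*

*Let $F$ be a $k$-vertex obstruction that is an induced substructure of some $(n+k)$-vertex member of $\mathcal C$. Let $i$ be the last index with $\varphi_i(F)\ne0$. Then*

$$
1\ \le\ \sum_{j<i}(k/n)^{i-j}\,|\varphi_j(F)|\ \le\ \frac{3ak^d}{n}. \tag{5}
$$

*Proof.* The queries on a root-to-leaf path mention at most $k$ vertices. Assign each leaf to a $k$-subset of $[n]$ containing those vertices. Collecting the leaves assigned to each set gives

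$$
\varphi(G)=\sum_{S\subseteq[n],\ |S|=k}g_S(G[S])
$$

for all $G\in\mathcal C$ on $[n]$. Here each $g_S$ is a nonnegative function of labelled structures on $S$.

For a $k$-vertex $F'\in\mathcal C$, let $\bar g(F')\ge0$ be the average of $g_{\iota(V(F'))}(\iota F')$ over all injections $\iota:V(F')\to[n]$, where $\iota F'$ is the relabelled copy. Let $G\in\mathcal C$ have $n$ vertices. Averaging the last display over all bijections $V(G)\to[n]$ gives $\varphi(G)=\sum_{|S|=k}\bar g(G[S])$.

Define

$$
f(F')=\bar g(F')-\sum_ju_j(n)\varphi_j(F').
$$

By (3), $\sum_{|S|=k}f(G[S])=0$ for every $n$-vertex $G\in\mathcal C$.

Write $F=E[T]$ with $E\in\mathcal C$ and $|E|=n+k$. Apply Lemma 4 to $X=V(E)$, with $(k,n)$ in place of $(j,k)$. It gives

$$
f(F)=\sum_{U\subseteq X,\ |U|=n}\gamma_{|U\cap T|}\sum_{T'\subseteq U,\ |T'|=k}f(E[T']).
$$

Each inner sum vanishes, since $E[U]\in\mathcal C$. Therefore $\sum_ju_j(n)\varphi_j(F)=\bar g(F)\ge0$.

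Divide this inequality by $u_i(n)$, and use $\varphi_i(F)\le-1$ together with (2). This gives the first inequality in (5). The second follows from $|\varphi_j(F)|\le ak^j/j!$ and $\sum_j1/j!<3$. ∎

**Proof of (1) and of (i) ⇒ (iii).** Suppose that (iii) fails, and put $k=\max(d,rq)$. If $k>n$, then (1) is trivial. Otherwise, take an obstruction with $n+k$ vertices. By Lemma 3(a) it contains a $k$-vertex obstruction, and (5) gives (1).

For fixed $n$, a verifier is a sum of decision trees with outputs in $\{0,1\}$, one for each witness. For a polynomial-time verifier their depth is polylogarithmic in $n$. This contradicts (1) for large $n$. ∎

## 4. The upper bound

Since (iv) ⇒ (i) is trivial, it remains to prove (iii) ⇒ (iv).

### 4.1 Nearly uniform fractional decompositions

Let $\mathcal T$ be a family of $j$-subsets of a set $B$. A subset of $B$ of size at least $j$ is a *$\mathcal T$-clique* if all its $j$-subsets belong to $\mathcal T$.

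The next lemma is a version of the edge-gadget argument of [1], and of the boost lemma of Glock, Kühn, Lo and Osthus [5]. We include the proof.

**Lemma 6.** *For $0\le j\le k$ there is $\varepsilon(j,k)>0$ such that the following holds for all $0<\varepsilon\le\varepsilon(j,k)$. Let $|B|=b\ge k+j$, and let $\mathcal T$ be a family of $j$-subsets of $B$. Suppose that for every $T\in\mathcal T$ and each $s\in\{k,k+j\}$, at least a $1-\varepsilon$ fraction of the $s$-subsets of $B$ containing $T$ are $\mathcal T$-cliques.*

*Put $u=\binom{b-j}{k-j}^{-1}$. Then there is a function $w$ on the $k$-subsets of $B$ such that:*

- *$u/2\le w(S)\le3u/2$ if $S$ is a $\mathcal T$-clique, and $w(S)=0$ otherwise;*
- *$\sum_{S\supseteq T}w(S)=\mathbf 1[T\in\mathcal T]$ for every $j$-subset $T$ of $B$.*

*Proof.* Take $\gamma_0,\dots,\gamma_j$ from Lemma 4, and put $\gamma^*=\max_i|\gamma_i|$. For $T\in\mathcal T$, write the number of $k$-cliques containing $T$ as $(1-\delta_T)/u$, so that $0\le\delta_T\le\varepsilon$. Let $N_T$ be the number of $(k+j)$-cliques containing $T$. Assuming $\varepsilon\le1/2$, we have $N_T\ge\frac12\binom{b-j}{k}$.

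Set $w(S)=0$ if $S$ is not a clique. For a $k$-clique $S$, set

$$
w(S)=u+\sum_{X\supseteq S}\ \sum_{T\subseteq X,\ |T|=j}\frac{\delta_T}{N_T}\,\gamma_{|S\cap T|},
$$

where $X$ ranges over the $(k+j)$-cliques.

A $j$-set outside $\mathcal T$ lies in no clique, so it receives total weight $0$. Now let $T'\in\mathcal T$. All $k$-subsets of a clique $X$ are cliques, so Lemma 4 gives

$$
\sum_{S\supseteq T'}w(S)=1-\delta_{T'}+\sum_{X\supseteq T'}\ \sum_{T\subseteq X,\ |T|=j}\frac{\delta_T}{N_T}\mathbf 1[T=T']=1.
$$

Finally, $\binom{b-j}{k}\binom kj=\binom{b-j}{k-j}\binom{b-k}{j}$. Hence every $k$-clique $S$ satisfies

$$
|w(S)-u|\le\binom{b-k}{j}\binom{k+j}{j}\frac{2\varepsilon\gamma^*}{\binom{b-j}{k}}=2\varepsilon\gamma^*\binom{k+j}{j}\binom kj\,u.
$$

This is at most $u/2$ once $\varepsilon$ is small enough in terms of $j$ and $k$. ∎

### 4.2 The construction

Assume (iii), and fix $k\ge d$ such that there is no $k$-vertex obstruction. Choose the following constants, none of which depends on $n$:

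$$
\Lambda=a2^k,\qquad L=3k\Lambda,\qquad \varepsilon=\min_{0\le j\le d}\varepsilon(j,k),\qquad\text{a prime }p\ge k4^{k+1}/\varepsilon.
$$

Note that $L\ge4k$.

Let $n\ge L$, and let $m\ge0$ be maximal with $Lp^m\le n$. Let $\pi:[n]\to\mathbb F_p^m$ send a number to its $m$ least significant base-$p$ digits. Every fibre of $\pi$ has $z$ or $z+1$ elements, where $z=\lfloor n/p^m\rfloor$ satisfies $L\le z<Lp$.

For nonempty $T\subseteq[n]$, let $\langle T\rangle$ be the affine span of $\pi(T)$. By convention, put $\langle\emptyset\rangle=\{0\}$. If $|T|\le d$, then $\dim\langle T\rangle\le d-1$.

For each nonempty affine subspace $A\subseteq\mathbb F_p^m$ of dimension at most $d-1$, and each $G\in\mathcal C$ on $[n]$, define

$$
W_A(G)=\sum_{|T|\le d,\ \langle T\rangle=A}\alpha(G[T]).
$$

Then

$$
\varphi(G)=\sum_AW_A(G). \tag{6}
$$

Each $W_A(G)$ is an integer. It depends only on $G[\pi^{-1}(A)]$, which has at most $Lp^d$ vertices.

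**Proposition 7.** *$W_A(G)\ge0$ for all such $A$ and $G$.*

*Proof.* Put $B=\pi^{-1}(A)$, $b=|B|$ and $e=\dim A$. Then $b\ge zp^e\ge L$. For $0\le j\le d$, let

$$
\mathcal T_j=\{T\subseteq B:\ |T|=j,\ \langle T\rangle=A\}.
$$

**Step 1: each $\mathcal T_j$ satisfies the hypothesis of Lemma 6.**

If $e=0$, then $\mathcal T_j$ is empty or consists of all $j$-subsets of $B$, and there is nothing to prove. So let $e\ge1$.

For nonempty $R\subseteq B$ put $\operatorname{rk}R=1+\dim\langle R\rangle$, and put $\operatorname{rk}\emptyset=0$. Adding a vertex raises the rank by at most one. Also, $\langle R\rangle=A$ if and only if $\operatorname{rk}R=e+1$.

Fix $T\in\mathcal T_j$ and $s\in\{k,k+j\}$. Draw $v_1,\dots,v_{s-j}$ uniformly without replacement from $B\setminus T$, and let $S$ be the resulting $s$-set containing $T$. Call $v_i$ *degenerate* if $\pi(v_i)\in\langle R\rangle$ for some nonempty $R\subseteq T\cup\{v_1,\dots,v_{i-1}\}$ with $\operatorname{rk}R\le e$.

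There are at most $4^k$ such sets $R$. For each of them, $|\pi^{-1}(\langle R\rangle)|\le(z+1)p^{e-1}\le2b/p$. Given the earlier choices, $v_i$ is uniform on at least $b-2k\ge b/2$ vertices. So $v_i$ is degenerate with probability at most $4^{k+1}/p$. Since $s-j\le k$, with probability at least $1-\varepsilon$ no $v_i$ is degenerate.

Suppose that no $v_i$ is degenerate. Let $T'$ be a $j$-subset of $S$, containing $t$ of the new vertices. The set $T\cap T'$ arises from $T$ by deleting $t$ vertices, so its rank is at least $e+1-t$. Add the $t$ new vertices of $T'$ to it in the order in which they were drawn. Each raises the rank by one, unless the rank is already $e+1$. Hence $\operatorname{rk}T'=e+1$ and $T'\in\mathcal T_j$. So $S$ is a $\mathcal T_j$-clique, which completes Step 1.

Let $w_j$ be the function that Lemma 6 gives for $\mathcal T_j$.

**Step 2: $w_{j+1}(S)\ge\Lambda w_j(S)$ for every $k$-set $S\subseteq B$ and every $j<d$.**

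If $S$ is not a $\mathcal T_j$-clique, then $w_j(S)=0$. Otherwise every $(j+1)$-subset $T'$ of $S$ lies in $B$ and contains a member of $\mathcal T_j$, so $\langle T'\rangle=A$. This includes the case $j=0$, where necessarily $A=\{0\}$. Thus $S$ is also a $\mathcal T_{j+1}$-clique. By Lemma 6 and (2),

$$
\frac{w_{j+1}(S)}{w_j(S)}\ge\frac{u_{j+1}(b)}{3u_j(b)}\ge\frac b{3k}\ge\Lambda.
$$

**Step 3: conclusion.**

The second property in Lemma 6 gives

$$
W_A(G)=\sum_{j=0}^d\ \sum_{T\subseteq B,\ |T|=j}\alpha(G[T])\sum_{S\supseteq T}w_j(S)
=\sum_{S\subseteq B,\ |S|=k}\ \sum_{j=0}^dw_j(S)\,\varphi_j(G[S]).
$$

Each $G[S]$ lies in $\mathcal C$ and is not an obstruction. By Step 2 and Lemma 3(b), every inner sum on the right is nonnegative. ∎

### 4.3 The verifier

If $n<L$, the verifier reads all of $G$ and accepts the witnesses $1,\dots,\varphi(G)$.

If $n\ge L$, a witness is a pair $(A,t)$. Here $t$ is a positive integer, and $A$ is encoded by the sorted list of its at most $p^{d-1}$ points, so that the encoding is unique. The verifier proceeds as follows.

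1. It checks that $A$ is an affine subspace of $\mathbb F_p^m$ of dimension at most $d-1$.
2. It lists the at most $Lp^d$ vertices of $\pi^{-1}(A)$ and queries all tuples on them. For graphs it queries only pairs $u<v$, so no promise is needed.
3. It computes $W_A(G)$ from a finite table of the values of $\alpha$, and accepts if and only if $1\le t\le W_A(G)$.

This takes time polynomial in $\log n$ and uses $O(1)$ nonadaptive queries. By (6) and Proposition 7, exactly $\varphi(G)$ witnesses are accepted. This proves (iv) and completes the proof of Theorem 1. ∎

## 5. Consequences and examples

Call a pattern $H$ *paddable* if it is an induced substructure of arbitrarily large $E\in\mathcal C$ such that $\alpha(E[T])=0$ whenever $T\not\subseteq V(H)$.

**Corollary 8.** *Let $\varphi:\mathcal C\to\mathbb N$ be a motif parameter. If a paddable pattern has a negative coefficient, then every verifier counting $\varphi$ makes $\Omega(n)$ queries. If all patterns are paddable, then $\varphi$ is interpretable if and only if all its coefficients are nonnegative.*

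*Proof.* Let $H$ be paddable with $\alpha(H)<0$. Suppose that $q$ queries suffice at size $n$, and put $k=\max(d,rq)$. We may assume $k\le n$.

By heredity we can choose $E$ as in the definition with exactly $n+k$ vertices. Let $F$ be a $k$-vertex induced substructure of $E$ containing $H$. Then $\varphi_j(F)=\varphi_j(H)$ for all $j$. So $F$ is an obstruction, and $\sum_j|\varphi_j(F)|\le a2^d$. The first inequality of (5) gives $k\ge n/(a2^d)$.

The second statement follows, since nonnegative coefficients imply (ii). ∎

Every pattern of a pure graph motif parameter is paddable, by adding isolated vertices. This recovers the theorem of [3]. The padding vertices used there for coloured graphs and unordered relational structures play the same role.

The bound $\Omega(n)$ is optimal in general. Consider

$$
\sum_v\deg(v)(\deg(v)-2)^2=\sum_v\Big[6\tbinom{\deg v}{3}-2\tbinom{\deg v}{2}+\deg v\Big].
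$$

This parameter is pure, and the three-vertex path has coefficient $-2$. It is counted by a verifier that reads the $n-1$ pairs at one vertex.

**Corollary 9 (division).** *Let $\varphi:\mathcal C\to\mathbb N$ be a motif parameter, and let $c:\mathbb N\to\mathbb N_{>0}$ be arbitrary. If $G\mapsto c(|G|)\varphi(G)$ is counted by a verifier with $n^{o(1)}$ queries, then $\varphi$ is interpretable.*

*Proof.* Divide the outputs of the verifier's decision trees by $c(n)$. If $\varphi$ were not interpretable, this would contradict (1). ∎

**Example (Goodman's inequality).** Let $\mu(G)$ count the vertex triples that induce a triangle or an independent set, and let $n=|G|$. Goodman's identity [6] is $\mu=\binom n3-\frac12\sum_v\deg(v)(n-1-\deg v)$. It gives

$$
g:=4\mu-\binom n3+\binom n2=\frac12\sum_v(n-1-2\deg v)^2\ge0.
$$

The top layer $g_3=g-\binom n2$ is negative on every $\frac{n-1}2$-regular graph with $n\ge5$. Hence $g$ is not interpretable.

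In contrast, $Ng+\mu$ is interpretable for every integer $N\ge1$. Its top layer is at least $\frac14\binom n3-(N+\frac14)\binom n2$, which is positive for large $n$. Yet the three-vertex path, a connected pattern of maximum size, has coefficient $-N$.

**Example (lower layers matter).** Let $\varphi=|E(G)|^2-n|E(G)|+n^2\ge0$. Its top layer $\varphi_4$ counts ordered pairs of disjoint edges, so it is nonnegative everywhere. On a graph with exactly one edge, however, $\varphi_4=0$ and $\varphi_3=-(n-2)$. Hence $\varphi$ is not interpretable.

## 6. Undecidability

We now prove Theorem 2. Here $\mathcal C$ is the class of all graphs, and the notation of Sections 4 and 5 is no longer in force.

### 6.1 Membership in $\Sigma_1$

By Theorem 1 and (4), $\varphi$ is interpretable if and only if its coefficients are integers and there is $k\ge d$ such that:

- no $k$-vertex graph is an obstruction; and
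- $\varphi\ge0$ on all graphs with fewer than $ka2^k$ vertices.

For each $k$ this is a finite check.

### 6.2 The reduction

We use Berger's theorem [2]. From a Turing machine one can compute a finite nonempty set of Wang tiles that tiles the plane if and only if the machine does not halt. By compactness, a tile set that does not tile the plane fails to tile some finite square.

From a tile set we construct a motif parameter with values in $\mathbb N$ that is interpretable if and only if the tiles do *not* tile the plane. The idea of forcing an infinite structure by finitely many density constraints comes from the theory of finitely forcible graphons [12].

Name the tiles $3,\dots,t$, and set

$$
m=2t+1,\qquad d=4m,\qquad C=4^m,\qquad \mu_i=\frac{m!}{(2m)^m}2^{-im},\qquad \rho=\sum_{i\ge1}\mu_i\mu_{i+1}.
$$

The series is geometric, so $\rho$ is a computable rational in $(0,1)$.

A *weighted graph* is a finite or countable graph with a probability distribution on its vertices. Ordinary nonempty finite graphs carry the uniform distribution. For a weighted graph $G$, let $\Omega=V(G)^m$ with the product distribution. All random elements of $\Omega$ below are independent.

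For $x,y\in\Omega$ we define $\lambda(x,y)$ as follows. If each of $x$ and $y$ lists the vertices of an $m$-clique, then $\lambda(x,y)$ is the number of entries of $x$ that have a neighbour among the entries of $y$. Otherwise $\lambda(x,y)=0$.

For $s\in\{1,2\}$, write $x\to_sy$ if $\lambda(x,y)=s$, and let $J_s(x,y)$ be the indicator of this event. Put

$$
\mathrm{in}_s(y)=\mathbb E_xJ_s(x,y),\qquad \mathrm{out}_s(y)=\mathbb E_xJ_s(y,x),\qquad \rho_s=\mathbb E_{x,y}J_s(x,y).
$$

Let $\mathrm{Bad}(x,x',y,y')$ be the indicator that $x\to_1x'$, that $y\to_2y'$, and that the array

$$
\begin{pmatrix}\lambda(x,y)&\lambda(x,y')\\ \lambda(x',y)&\lambda(x',y')\end{pmatrix}
$$

is not a correctly tiled $2\times2$ square. Put $\beta=\mathbb E\,\mathrm{Bad}$, and define

$$
D(G)=\beta+\sum_{s=1}^2\Big((\rho_s-\rho)^2+\mathbb E\big[\mathrm{in}_s\cdot(\mathrm{in}_s-C\,\mathrm{out}_s)^2\big]\Big)\ \ge 0.
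$$

For a tuple $v$ of vertices, let $G^v$ be the graph on the positions of $v$ in which two positions are adjacent exactly when their entries are adjacent in $G$. For $v=(x,x',y,y')\in V(G)^d$, the expression

$$
\begin{aligned}
\mathrm{Bad}(x,x',y,y')&+\sum_{s=1}^2\big(J_s(x,x')-\rho\big)\big(J_s(y,y')-\rho\big)\\
&+\sum_{s=1}^2J_s(x,y)\big(J_s(x',y)-CJ_s(y,x')\big)\big(J_s(y',y)-CJ_s(y,y')\big)
\end{aligned}
$$

depends only on $G^v$. Call it $h(G^v)$. Then $h$ is a computable rational-valued function on graphs with $d$ labelled vertices, and $D(G)=\mathbb E_vh(G^v)$. On the edgeless graph, $h$ equals $2\rho^2>0$.

Let $M\ge1$ be a common denominator of the values of $h$. For a finite graph $G$, define

$$
\varphi(G)=M\sum_{v\in V(G)^d}h(G^v).
$$

This is an integer. It equals $M|G|^dD(G)\ge0$ for nonempty $G$, and $0$ for the empty graph.

Grouping the tuples $v$ by their set of entries shows that $\varphi$ is a motif parameter of order at most $d$, with computable coefficients. Its top layer is

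$$
\varphi_d(G)=M\sum_{v\text{ injective}}h(G^v)=M|G|^dD(G)+O(|G|^{d-1}), \tag{7}
$$

where the implied constant depends only on the tile set.

### 6.3 If the tiles tile the plane, then $\varphi$ is not interpretable

Let $\tau(i,j)\in\{3,\dots,t\}$ be the tile in row $i$ and column $j$ of a tiling. We first construct a weighted graph $\Gamma$ with $D(\Gamma)=0$.

Let $I=\{1,2\}\times\{1,2,\dots\}$, with any linear order. Label the ordered pairs of distinct elements of $I$ by

$$
c\big((s,i),(s,i+1)\big)=s,\qquad c\big((1,i),(2,j)\big)=\tau(i,j),
$$

and give all other ordered pairs the label $3$.

For each $\xi\in I$, take a clique $Q_\xi$ with vertices numbered $1,\dots,m$. For $\xi<\xi'$, join each of the vertices $1,\dots,c(\xi,\xi')$ of $Q_\xi$ to each of the vertices $t+1,\dots,t+c(\xi',\xi)$ of $Q_{\xi'}$. Give every vertex of $Q_{(s,i)}$ probability $2^{-i}/(2m)$. These probabilities sum to $1$, and a random element of $\Omega$ lists $Q_{(s,i)}$ with probability $\mu_i$.

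Every edge between different $Q_\xi$ joins a vertex numbered at most $t$ to a vertex numbered above $t$. So no clique meets three of the $Q_\xi$. A clique meeting exactly two of them has at most $2t<m$ vertices. Hence the $Q_\xi$ are the only $m$-cliques.

If $x$ lists $Q_\xi$ and $y$ lists $Q_{\xi'}$, then $\lambda(x,y)=c(\xi,\xi')$ for $\xi\ne\xi'$, and $\lambda(x,y)=m$ for $\xi=\xi'$. Thus $x\to_sy$ holds exactly when, for some $i$, $x$ lists $Q_{(s,i)}$ and $y$ lists $Q_{(s,i+1)}$. We conclude the following.

- $\rho_s=\rho$.
- $\beta=0$, because $\tau$ is a tiling.
- If $\mathrm{in}_s(y)\ne0$, then $y$ lists some $Q_{(s,i)}$ with $i\ge2$, and $\mathrm{in}_s(y)=\mu_{i-1}=C\mu_{i+1}=C\,\mathrm{out}_s(y)$.

So $D(\Gamma)=0$.

Now fix any $k\ge d$. Let $z$ be a tuple of $k$ independent random vertices of $\Gamma$, and let $F=\Gamma^z$, a random $k$-vertex graph. By the first equality in (7),

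$$
\mathbb E\,\varphi_d(F)=Mk(k-1)\cdots(k-d+1)\,D(\Gamma)=0.
$$

With positive probability all entries of $z$ coincide. In that case $F$ is edgeless and $\varphi_d(F)>0$. Hence $\varphi_d(F)<0$ for some outcome, and this outcome is a $k$-vertex obstruction. So (iii) fails, and $\varphi$ is not interpretable.

### 6.4 If the tiles do not tile the plane, then $\varphi$ is interpretable

Choose $\ell\ge1$ such that the $(\ell+1)\times(\ell+1)$ square cannot be tiled. Put $\eta=\rho/(4(3C)^\ell)$. We claim that every nonempty finite graph $G$ satisfies

$$
D(G)\ge\eta^{2\ell+2}/\ell^2. \tag{8}
$$

This is clear if $D(G)>\eta^3$, so assume $D(G)\le\eta^3$.

Fix $s\in\{1,2\}$, and omit it from $\mathrm{in}$, $\mathrm{out}$ and $\to$. We have $\rho_s\ge\rho-\eta^{3/2}\ge\rho/2$. Let $\Delta=\max(\mathrm{in}-C\,\mathrm{out},0)$. Since $\Delta\le\mathrm{in}$, Jensen's inequality gives

$$
(\mathbb E\Delta)^3\le\mathbb E\Delta^3\le\mathbb E\big[\mathrm{in}\cdot(\mathrm{in}-C\,\mathrm{out})^2\big]\le\eta^3.
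$$

For $Z\subseteq\Omega$, put $\nu(Z)=\Pr[x\to y,\ y\in Z]=\mathbb E[\mathrm{in}\cdot\mathbf 1_Z]$. It follows that

$$
\nu(Z)\le C\,\mathbb E[\mathrm{out}\cdot\mathbf 1_Z]+\eta. \tag{9}
$$

Define $Z_0=\emptyset$ and

$$
Z_{i+1}=\{x\in\Omega:\ \Pr_y[x\to y,\ y\notin Z_i]<\eta\}.
$$

Splitting according to whether $y\in Z_i$ gives $\mathbb E[\mathrm{out}\cdot\mathbf 1_{Z_{i+1}}]\le\nu(Z_i)+\eta$. By (9), $\nu(Z_{i+1})\le C\nu(Z_i)+(C+1)\eta$. Induction gives $\nu(Z_i)\le(3C)^i\eta$. Therefore

$$
\Pr[x\notin Z_\ell]\ge\nu(\Omega\setminus Z_\ell)=\rho_s-\nu(Z_\ell)\ge\rho/4\ge\eta.
$$

For any $x\notin Z_{i+1}$, a random $y$ satisfies $x\to y$ and $y\notin Z_i$ with probability at least $\eta$. So $\ell+1$ independent elements of $\Omega$ form a $\to_s$-walk with probability at least $\eta^{\ell+1}$.

Apply this to both values of $s$. With probability at least $\eta^{2\ell+2}$, independent $x_0,\dots,x_\ell,y_0,\dots,y_\ell$ satisfy

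$$
x_0\to_1\dots\to_1x_\ell\qquad\text{and}\qquad y_0\to_2\dots\to_2y_\ell.
$$

The array $(\lambda(x_i,y_j))_{0\le i,j\le\ell}$ is never a correct tiling. So on this event, $\mathrm{Bad}(x_i,x_{i+1},y_j,y_{j+1})=1$ for some $0\le i,j<\ell$. The union bound gives $\ell^2\beta\ge\eta^{2\ell+2}$, which proves (8).

By (7) and (8), $\varphi_d(G)>0$ for all sufficiently large $G$. Thus (iii) holds, and $\varphi$ is interpretable by Theorem 1. This completes the proof of $\Sigma_1$-completeness.

### 6.5 No computable bound on the number of queries

Suppose that $Q$ is a total computable function such that every interpretable $\varphi$ is counted with at most $Q(\varphi)$ queries. Put $k=\max(d,2Q(\varphi))$.

Every $k$-vertex graph is an induced subgraph of graphs of every larger size. Proposition 5 with $n>3ak^d$ therefore shows that an interpretable $\varphi$ has no $k$-vertex obstruction. For $\varphi$ with values in $\mathbb N$, the converse holds by Theorem 1.

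Checking all $k$-vertex graphs would thus decide interpretability for the parameters of Section 6.2, and hence decide the halting problem. This contradiction completes the proof of Theorem 2. ∎
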